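\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\uH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\Dl}{\Delta}
\newcommand{\lm}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Triple periods and a three-term recurrence]
{Triple periods, subconvexity and a three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bernstein--Reznikov subconvexity bound
for triple products of Maass forms on a compact hyperbolic surface.
The bound rests on an upper estimate for $L^4$-norms of $K$-types and
a lower estimate for a spectral weight. We derive both from the action
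of the raising and lowering operators, without trilinear functionals,
special functions or oscillatory integrals. With one step changed, the
proof also applies to cusp forms on surfaces of finite volume.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Maass forms}
Let $\G$ be a discrete group of isometries of the hyperbolic plane
$\uH$ such that $Y=\G\backslash\uH$ is compact. We write $dv$ for the
hyperbolic area and $\Dl$ for the non-negative Laplacian. Choose an
orthonormal basis $\{\phi_i\}$ of $L^2(Y,dv)$ made of eigenfunctions
of $\Dl$, or \emph{Maass forms}, and write
$$
\Dl\phi_i=\mu_i\phi_i,\qquad \mu_i=\frac{1-\lm_i^2}{4}.
$$
The parameter $\lm_i$ is purely imaginary whenever $|\lm_i|>1$.

\subsection{Triple products}
Fix two Maass forms $\phi,\phi'$ of norm one, with eigenvalues
$\mu,\mu'$. The spectral coefficients of their product are the
\emph{triple periods}
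$$
c_i=\int_Y\phi\,\phi'\,\phi_i\,dv .
$$
Good \cite{Go} and Sarnak \cite{Sa} found the exponential rate at
which such coefficients decay. Bernstein and Reznikov \cite{BR04}
removed this decay by setting $d_i=\gamma(\lm_i)|c_i|^2$, where
$\gamma$ is an explicit quotient of Gamma functions, asymptotic to a
constant times $|\lm|^2e^{\pi|\lm|/2}$ along the imaginary axis. The
only property of $\gamma$ that we use is the resulting inequality
\begin{equation}\label{gamma}
0\le\gamma(\lm)\le C_\gamma(1+|\lm|)^2e^{\pi|\lm|/2}
\end{equation}
on the spectrum. The reader may take the right hand side as the
definition of $\gamma$.

For Hecke--Maass forms, Watson's formula \cite{Wa} expresses $d_i$
through the central value $L(\frac12,\phi\otimes\phi'\otimes\phi_i)$.
The convexity bound for this value corresponds to $d_i\ll|\lm_i|^2$.

\subsection{Results}
Put $I_T=[T-T^{1/3},\,T+T^{1/3}]$. Our aim is a new proof of the
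following theorem, which is the main result of \cite{BR05} and
\cite{BR10}.

\begin{theorem}[Bernstein--Reznikov]\label{main}
There is an effectively computable constant $B$, depending on $Y$,
$\mu$, $\mu'$ and $C_\gamma$, such that for all $T>1$
$$
\sum_{|\lm_i|\in I_T}d_i\le B\,T^{5/3}.
$$
\end{theorem}

In the original statement the interval has length $bT^{1/3}$ for some
$b>0$; here $b=2$. The subconvexity bound for the triple $L$-function
with exponent $5/3+\varepsilon$ follows as in \cite{BR05}.

The proof occupies Sections \ref{aut}--\ref{spec-proof}. Apart from
the basic properties of the raising and lowering operators, it uses
only Bessel's inequality, the Sobolev inequality in the plane and
Stirling's formula. It makes no distinction between the principal and
the complementary series.

\subsection{Remarks}
1) The theorem was announced in \cite{BR05} and proved in full in
\cite{BR10}. That proof uses the uniqueness of invariant trilinear
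functionals, an explicit kernel for them, the mean-value bound of
\cite{BR04}, and uniform stationary phase near a degenerate critical
point. We know of no other proof for Maass forms on a general compact
surface. The better exponent $4/3+\varepsilon$ was obtained for
$SL_2(\bz)$ by Blomer, Jana and Nelson \cite{BJN}, using the Kuznetsov
formula. For general lattices and \emph{holomorphic} $\phi,\phi'$ it
was obtained by Adve et al.\ \cite{ABK}, using asymptotics of
hypergeometric functions. We do not improve the exponent.

2) The plan of the argument is that of Bernstein and Reznikov. The test
vectors, the reduction to the two bounds \eqref{geom} and \eqref{spec}
below, and the idea of exploiting the positivity of $|f|^2$ for a
$K$-type $f$ are all theirs. What is new here is the proof of each of
the two bounds.

Some ingredients of these proofs are also old. Recurrences in the
weight for triple products appear, for instance, in \cite{Ze} and
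\cite[Appendix E]{BMP}. Such recurrences, together with the evaluation
of an integral of four forms in two ways, are the basic tools of the
conformal bootstrap on hyperbolic surfaces; see \cite{KMP} and
especially \cite{Ad}, where they are also used to estimate
$L^4$-norms. Formula \eqref{E1} is a case of the energy identity of
Guillemin and Kazhdan \cite{GK}. Bounds for sums of squares of
$K$-types, like \eqref{F}, go back to \cite{BR02}. The monotone
quadratic expressions in Sections \ref{spec-proof} and \ref{cusp} are
in the spirit of Sonin's method \cite[\S7.31]{Sz}.

3) In Section \ref{cusp} we treat cusp forms on surfaces of finite
volume. This removes the factor $T^\varepsilon$ from the bound stated
in \cite[\S1.4]{BR05}. It also answers the question, raised in
\cite[\S2.6]{BR10}, whether the $K$-types of such a cusp form are
bounded in $L^4$. That section is not needed for Theorem \ref{main}.

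\section{The method}

We first derive a recurrence for products of $K$-types. We then state
a geometric and a spectral bound, deduce Theorem \ref{main} from them,
and prove them in turn. Up to the end of Section \ref{spec-proof},
implied constants are effective and depend only on $Y,\mu,\mu'$ and
$C_\gamma$.

\subsection{Automorphic representations}\label{aut}
We will use that the $\phi_i$ are orthonormal, but not that they are
complete. So we may pass to a double cover of $Y$ and assume that
$\G\subset G=PSL_2(\br)$. Since $c_i$ is bilinear in $\phi$ and
$\phi'$, we may assume that both are real. If one of them is constant,
then $c_i=0$ unless $\mu_i\in\{\mu,\mu'\}$, and the theorem is
trivial. Hence we assume $\mu,\mu'>0$.

Let $X=\G\backslash G$, with Iwasawa coordinates
$(x+iy,\theta)\in\uH\times\br/2\pi\bz$ and invariant measure
$dv\,d\theta/2\pi$. A function $\psi$ on $X$ has \emph{weight} $n\in\bz$
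if $\partial_\theta\psi=in\psi$ (this is half of the classical weight).
Functions of weight $0$ are functions on $Y$. The complex vector fields
$$
R=e^{i\theta}(iy\partial_x+y\partial_y-i\partial_\theta),
\qquad L=\overline R
$$
are well defined on $X$, and they raise and lower the weight by one.
We need the following standard formulas \cite[\S\S2.1--2.2]{Bu}:
\begin{equation}\label{RL}
\begin{aligned}
&\la R\psi,\psi'\ra=-\la\psi,L\psi'\ra,&&\\
&(RL-LR)\psi=2n\psi&&\text{for $\psi$ of weight $n$},\\
&\Dl\psi=-LR\psi,\quad |\nabla\psi|=|R\psi|
  &&\text{for real $\psi$ of weight $0$}.
\end{aligned}
\end{equation}

Put $a_n=\sqrt{n(n+1)+\mu}$, so that $a_{-1}=a_0$ and
$a_n^2-a_{n-1}^2=2n$. The $K$-types in the representation generated by
$\phi$ are
$$
f_0=\phi,\qquad f_{n+1}=a_n^{-1}Rf_n\quad(n\ge0),\qquad
f_{-1}=-\overline{f_1}.
$$
The function $f_n$ has weight $n$, and for all $n\ge-1$
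\begin{equation}\label{ladder}
Rf_n=a_nf_{n+1},\qquad Lf_{n+1}=-a_nf_n,\qquad \|f_n\|_2=1 .
\end{equation}
Indeed, $LRf_0=-\mu f_0$, and by induction
$LRf_n=RLf_n-2nf_n=-a_n^2f_n$. Therefore also $\|Rf_n\|_2=a_n\|f_n\|_2$.
The case $n=-1$ is the complex conjugate of the case $n=0$. We define
$a'_n$ and $f'_n$ from $\phi'$ in the same way.

\subsection{Test vectors}
Consider the products $w_n=f_n\overline{f'_n}$, of weight $0$, and
$h_n=f_{n+1}\overline{f'_n}$, of weight $1$. By \eqref{ladder} and the
Leibniz rule,
\begin{equation}\label{leibniz}
Rw_n=a_nh_n-a'_{n-1}h_{n-1},\qquad Lh_n=a'_nw_{n+1}-a_nw_n .
\end{equation}
Put $A_n=a_na'_n$. Composing the two formulas gives, for $n\ge0$, the

\smallskip\noindent{\bf Basic identity:}
\begin{equation}\label{basic}
\Dl w_n=(2n^2+\mu+\mu')w_n-A_nw_{n+1}-A_{n-1}w_{n-1}.
\end{equation}

Define real numbers $p_n=p_n(\lm)$ by $p_0=1$, $p_{-1}=p_1$ and
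\begin{equation}\label{rec}
A_np_{n+1}+A_{n-1}p_{n-1}=D_np_n,\qquad
D_n=\frac{1-\lm^2}{4}-2n^2-\mu-\mu'\qquad(n\ge0).
\end{equation}
Note that $w_0=\phi\phi'$ and $w_{-1}=\overline{w_1}$. Taking the real
part of \eqref{basic} and integrating against $\phi_i$, we find that
$$
\int_Y(\re w_n)\,\phi_i\,dv=(-1)^np_n(\lm_i)\,c_i ,
$$
because both sides satisfy the same recurrence and the same initial
conditions. The inequalities of Bessel and Cauchy--Schwarz now give,
for every $N\ge0$,
\begin{equation}\label{bessel}
\sum_i p_N(\lm_i)^2\,|c_i|^2\le\|w_N\|_2^2
\le\|f_N\|_4^2\,\|f'_N\|_4^2 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{deduce}
We estimate the two sides of \eqref{bessel} as follows.

\smallskip\noindent{\bf Geometric bound:} For all $n\ge0$,
\begin{equation}\label{geom}
\|f_n\|_4\ll1 .
\end{equation}

\noindent{\bf Spectral bound:} There is an effective
$T_0=T_0(\mu,\mu')$ such that, for $T\ge T_0$ and
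$N=\lfloor T/4-T^{1/3}\rfloor$,
\begin{equation}\label{spec}
p_N(\lm)^2\gg T^{1/3}e^{\pi|\lm|/2}\qquad
\text{for all $\lm\in i\br$ with $|\lm|\in I_T$}.
\end{equation}

We may assume $T_0\ge8$, so that $\lm_i$ is imaginary whenever
$|\lm_i|\in I_T$ and $T\ge T_0$. For such $T$, we use \eqref{gamma}
and \eqref{spec}, and then \eqref{bessel} and \eqref{geom}, to get
$$
\sum_{|\lm_i|\in I_T}d_i
\ll T^{5/3}\sum_ip_N(\lm_i)^2|c_i|^2\ll T^{5/3}.
$$
For $1<T<T_0$ the factor $\gamma(\lm_i)$ is bounded, and we use
\eqref{bessel} with $N=0$. \qed

\subsection{Proof of the geometric bound \eqref{geom}}\label{geom-proof}
Take $\phi'=\phi$, so that $w_n$ is the non-negative function
$u_n=|f_n|^2$, whose integral is $1$. The idea is to work with the
partial sums
$$
F_n=\tfrac12u_0+u_1+\dots+u_n .
$$
Since $h_{-1}=-h_0$, the first formula in \eqref{leibniz} telescopes
to $RF_n=a_nh_n$. Using also the second formula, we obtain
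\begin{equation}\label{gradF}
|\nabla F_n|^2=a_n^2u_nu_{n+1},\qquad \Dl F_n=a_n^2(u_n-u_{n+1}).
\end{equation}

\emph{Step 1: the norm of $F_n$.} The Gagliardo--Nirenberg--Sobolev
inequality says that $\|\psi\|_2\le\|\nabla\psi\|_1$ for
$\psi\in C^1_c(\br^2)$. Multiplying by a cutoff on $\uH$ equal to $1$
on a fundamental domain, we deduce that
$\|\psi\|_2\ll\|\psi\|_1+\|\nabla\psi\|_1$ for smooth $\psi$ on $Y$.
Now $\|F_n\|_1=n+\frac12$, and $\|\nabla F_n\|_1\le a_n$ by
\eqref{gradF} and Cauchy--Schwarz. Hence
\begin{equation}\label{F}
\|F_n\|_2\ll n+1 .
\end{equation}

\emph{Step 2: the energy of $F_n$.} Put
$$
E_n=\int_Y|\nabla F_n|^2=a_n^2\int_Yu_nu_{n+1},\qquad
P_n=\int_Yu_n^2,\qquad S_n=\int_YF_nu_{n+1}.
$$
All three are non-negative. Our goal is to bound $P_n=\|f_n\|_4^4$.

Let $n\ge1$. The function $\psi=f_n^2$ has weight $2n$, so
$\|R\psi\|_2^2-\|L\psi\|_2^2=4n\|\psi\|_2^2$ by \eqref{RL}. Since
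$R\psi=2a_nf_nf_{n+1}$ and $L\psi=-2a_{n-1}f_nf_{n-1}$, this says that
\begin{equation}\label{E1}
E_n-E_{n-1}=nP_n .
\end{equation}
In particular, $E_n$ is increasing. On the other hand,
$E_n=\la\Dl F_n,F_n\ra$, so \eqref{gradF} and $F_n=F_{n-1}+u_n$ give
\begin{equation}\label{E2}
\frac{E_n}{a_n^2}=\int_YF_n(u_n-u_{n+1})=P_n+S_{n-1}-S_n .
\end{equation}
We eliminate $P_n$ between \eqref{E1} and \eqref{E2}, and use
$a_n^2\ge n(n+1)$:
$$
S_n-S_{n-1}=\frac{E_n-E_{n-1}}{n}-\frac{E_n}{a_n^2}
\ge\frac{E_n}{n+1}-\frac{E_{n-1}}{n}.
$$
Summing, we get $E_k/(k+1)\le S_k+E_0$ for all $k$. We sum once more,
over $n\le k<2n$. In this range $E_k\ge E_n$, $F_k\le F_{2n}$ and
$\sum_k u_{k+1}\le F_{2n}$, so
$$
\tfrac12E_n\le\sum_{k=n}^{2n-1}\frac{E_k}{k+1}
\le\|F_{2n}\|_2^2+nE_0 .
$$
Also $E_0=\mu\int_YF_0(u_0-u_1)\le2\mu\|F_0\|_2^2$. By \eqref{F} we
conclude that $E_n\ll n^2$ for $n\ge1$.

\emph{Step 3: the norm of $u_n$.} For $n\ge1$, integrate \eqref{basic}
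against $u_n=F_n-F_{n-1}$:
$$
(2n^2+2\mu)P_n=\|\nabla F_n-\nabla F_{n-1}\|_2^2+E_n+E_{n-1}
\le3(E_n+E_{n-1})\ll n^2 .
$$
Thus $P_n\ll1$. Finally, $P_0=4\|F_0\|_2^2\ll1$. \qed

\subsection{Proof of the spectral bound \eqref{spec}}\label{spec-proof}
This is a statement about the recurrence \eqref{rec} alone. The proof
imitates the fact that a solution of $y''=k(x)^2y$ satisfies
$(yy')'=y'^2+k^2y^2\ge2k\,yy'$. The role of $yy'$ is played by
$$
J_n=p_n(A_np_{n+1}-A_{n-1}p_{n-1}).
$$
By \eqref{rec}, we can write both $J_n$ and $J_{n+1}$ in terms of
$p_n$ and $p_{n+1}$:
\begin{equation}\label{J}
J_n=2A_np_np_{n+1}-D_np_n^2,\qquad
J_{n+1}=D_{n+1}p_{n+1}^2-2A_np_np_{n+1}.
\end{equation}
We take $T$ large in terms of $\mu,\mu'$ and set
$$
M=\frac{|\lm|}4,\qquad m=\sqrt{1+\mu+\mu'},\qquad
g(x)=M+\sqrt{M^2-x^2}\quad(0\le x\le M).
$$
Then $(1-\lm^2)/4=4M^2+\frac14$. Since
$(n+m)^2\ge(n+1)^2+\mu+\mu'$, we have
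\begin{equation}\label{AD}
A_n\le n(n+1)+m^2\le(n+m)^2,\qquad
D_n\ge D_{n+1}\ge4M^2-2(n+m)^2 .
\end{equation}

\emph{Step 1: growth of $J_n$.} Suppose that $x=n+m\le M$. Put
$z=g(x)^2$ and $\delta=z+A_n^2/z$. Since
$x^2/g(x)=M-\sqrt{M^2-x^2}$, it follows from \eqref{AD} that
$$
0<\delta\le z+x^4/z=4M^2-2x^2\le D_{n+1}\le D_n .
$$
Hence \eqref{J} gives
\begin{align*}
A_n^2J_{n+1}-z^2J_n
&=D_{n+1}A_n^2p_{n+1}^2-2\delta A_nz\,p_np_{n+1}+D_nz^2p_n^2\\
&\ge\delta\,(A_np_{n+1}-zp_n)^2\ge0 .
\end{align*}
By induction,
\begin{equation}\label{prod}
J_n\ge J_1\prod_{k=1}^{n-1}\frac{g(k+m)^4}{A_k^2}
\qquad\text{for }1\le n\le M-m .
\end{equation}

\emph{Step 2: the size of the product.} Since $p_1=D_0/(2A_0)$, we have
$$
J_1=\frac{D_0^2D_1}{4A_0^2}-D_0\gg M^6 .
$$
By \eqref{AD} and Stirling's formula,
$$
\prod_{k=1}^{n-1}A_k
\le n!\,(n-1)!\prod_{k\ge1}\Big(1+\frac{m^2}{k(k+1)}\Big)
\ll\Big(\frac ne\Big)^{2n}=\exp\Big(2\int_0^n\log x\,dx\Big).
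$$
The function $g$ is decreasing and takes values in $[M,2M]$, so
$$
\sum_{k=1}^{n-1}\log g(k+m)\ge\int_{m+1}^{n+m}\log g(x)\,dx
\ge\int_0^n\log g(x)\,dx+m\log M-(m+1)\log2M .
$$
We insert these three estimates in \eqref{prod}. As
$\log(g(x)/x)=\arccosh(M/x)$, the result is
\begin{equation}\label{Jlow}
J_n\gg M^2\exp\Big(4\int_0^n\arccosh\frac Mx\,dx\Big)
\qquad\text{for }1\le n\le M-m .
\end{equation}

\emph{Step 3: the last $T^{1/3}$ indices.} Let
$H=\lfloor T^{1/3}\rfloor$ and $N-H\le n\le N$. Since
$|M-T/4|\le T^{1/3}/4$ and $T$ is large, we have $n\ge T/8$ and
$m\le M-n\le3T^{1/3}$. Using $\arccosh(1+y)\le\sqrt{2y}$, we find
\begin{gather*}
\int_0^M\arccosh\frac Mx\,dx=\int_0^\infty\frac{M\,ds}{\cosh s}
=\frac{\pi M}2,\\
\int_n^M\arccosh\frac Mx\,dx\le(M-n)\sqrt{\frac{2(M-n)}{n}}\ll1 .
\end{gather*}
(The last inequality is the source of the exponent $1/3$.) So
\eqref{Jlow} gives $J_n\gg M^2e^{2\pi M}$ for all these $n$.

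Adding the two formulas in \eqref{J}, we get
$J_n+J_{n+1}=D_{n+1}p_{n+1}^2-D_np_n^2$. We sum this over
$N-H\le n<N$. Since $D_{N-H}>0$ and $D_N\le5M^2$, we obtain
$$
5M^2p_N^2\ge\sum_{n=N-H}^{N-1}(J_n+J_{n+1})\gg HM^2e^{2\pi M}.
$$
As $2\pi M=\pi|\lm|/2$, this is \eqref{spec}. The proof of Theorem
\ref{main} is complete. \qed

\subsection{Surfaces of finite volume}\label{cusp}
Now let $Y$ be non-compact of finite area $V$, and let $\phi,\phi'$ be
cusp forms. We use three standard facts (see \cite{Iw} and \cite{Bu}).
\begin{itemize}
\item[(a)] Cusp forms and all their derivatives by $R$ and $L$ decay
rapidly in the cusps.
\item[(b)] The operator $\Dl$ has a bounded positive inverse on the
functions of mean zero in $L^2(Y)$.
\item[(c)] There is a Plancherel formula
$\|\psi\|_2^2=\int|\la\psi,\phi_s\ra|^2d\sigma(s)$ for rapidly decaying
$\psi$. Here $\phi_s$ runs over the discrete spectrum and the
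Eisenstein series, all of moderate growth.
\end{itemize}
Define $\lm_s$, $c_s$ and $d_s$ from $\phi_s$ as before.

\begin{theorem}
For fixed cusp forms $\phi,\phi'$, the norms $\|f_n\|_4$ are bounded
independently of $n$, and there is a constant $B$ such that for all
$T>1$
$$
\int_{|\lm_s|\in I_T}d_s\,d\sigma(s)\le B\,T^{5/3}.
$$
\end{theorem}

\begin{proof}
By (a), all the integrations by parts made above remain valid, and (c)
replaces Bessel's inequality. Only \eqref{F} needs a new proof, because
the Sobolev inequality fails in a cusp. Implied constants may now
depend on $\phi$.

Write $\tilde\psi=\psi-V^{-1}\int_Y\psi$. For $n\ge1$ put
$$
k_n=\la\Dl^{-1}\tilde u_n,\tilde u_n\ra\ge0,\qquad
l_n=\la\tilde F_n,\tilde F_{n-1}\ra,\qquad
Z_n=k_n+\frac{l_n}{a_{n-1}^2}.
$$
By \eqref{gradF}, $\tilde F_n=a_n^2\Dl^{-1}(\tilde u_n-\tilde u_{n+1})$.
Pairing this with
$\tilde F_{n+1}-\tilde F_{n-1}=\tilde u_n+\tilde u_{n+1}$ gives
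$l_{n+1}-l_n=a_n^2(k_n-k_{n+1})$. Since $u_nF_{n-1}\ge0$, we also have
$$
l_n=\|\tilde F_{n-1}\|_2^2+\la\tilde u_n,\tilde F_{n-1}\ra\ge-n/V .
$$
Therefore
$$
Z_{n+1}-Z_n=-\frac{2n\,l_n}{a_{n-1}^2a_n^2}
\le\frac{2n^2}{V\,a_{n-1}^2a_n^2}.
$$
The right hand side is summable, so $Z_n$ is bounded above, and hence
$l_n\le Cn^2$ for some constant $C$. Finally,
$$
\|F_{n-1}\|_2^2\le\la F_n,F_{n-1}\ra=l_n+(n^2-\tfrac14)/V\ll n^2,
$$
which is \eqref{F}.
\end{proof}

\begin{thebibliography}{BR10}

\bibitem[Ad]{Ad} A. Adve, \emph{A converse theorem for hyperbolic
surface spectra and the conformal bootstrap}, arXiv:2509.17935.

\bibitem[A+]{ABK} A. Adve, J. Bonifacio, P. Kravchuk, D. Maz\'a\v{c},
S. Pal, A. Radcliffe, G. Rogelberg, \emph{Weyl bound for trilinear
periods via conformal bootstrap}, arXiv:2508.20576.

\bibitem[BR02]{BR02} J. Bernstein, A. Reznikov, \emph{Sobolev norms of
automorphic functionals}, Int. Math. Res. Not. (2002), 2155--2174.

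\bibitem[BR04]{BR04} J. Bernstein, A. Reznikov, \emph{Estimates of
automorphic functions}, Mosc. Math. J. \textbf{4} (2004), 19--37.

\bibitem[BR05]{BR05} J. Bernstein, A. Reznikov, \emph{Periods,
subconvexity of $L$-functions and representation theory},
J. Differential Geom. \textbf{70} (2005), 129--141; arXiv:math/0504411.

\bibitem[BR10]{BR10} J. Bernstein, A. Reznikov, \emph{Subconvexity
bounds for triple $L$-functions and representation theory}, Ann. of
Math. \textbf{172} (2010), 1679--1718; arXiv:math/0608555.

\bibitem[BJN]{BJN} V. Blomer, S. Jana, P. D. Nelson, \emph{The Weyl
bound for triple product $L$-functions}, Duke Math. J. \textbf{172}
(2023), 1173--1234.

\bibitem[BMP]{BMP} J. Bonifacio, D. Maz\'a\v{c}, S. Pal, \emph{Spectral
bounds on hyperbolic $3$-manifolds: associativity and the trace
formula}, arXiv:2308.11174.

\bibitem[Bu]{Bu} D. Bump, \emph{Automorphic forms and representations},
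Cambridge University Press, 1997.

\bibitem[Go]{Go} A. Good, \emph{Cusp forms and eigenfunctions of the
Laplacian}, Math. Ann. \textbf{255} (1981), 523--548.

\bibitem[GK]{GK} V. Guillemin, D. Kazhdan, \emph{Some inverse spectral
results for negatively curved $2$-manifolds}, Topology \textbf{19}
(1980), 301--312.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic
forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[KMP]{KMP} P. Kravchuk, D. Maz\'a\v{c}, S. Pal,
\emph{Automorphic spectra and the conformal bootstrap},
arXiv:2111.12716.

\bibitem[Sa]{Sa} P. Sarnak, \emph{Integrals of products of
eigenfunctions}, Int. Math. Res. Not. (1994), 251--260.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed.,
Amer. Math. Soc., 1975.

\bibitem[Wa]{Wa} T. Watson, \emph{Rankin triple products and quantum
chaos}, Ph.D. thesis, Princeton University, 2002.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Uniform distribution of
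eigenfunctions on compact hyperbolic surfaces}, Duke Math. J.
\textbf{55} (1987), 919--941.

\end{thebibliography}

\end{document}
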